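# On-policy learning in extensive-form games without importance sampling over action sequences

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider zero-sum imperfect information games (IIG) learned from *trajectory feedback* over $T$ episodes. Existing algorithms with $\sqrt T$ regret either divide the observed losses by the probability of the whole sequence of past actions, or collect their data with a fixed sampling policy. Fiegel et al. (2023b) asked whether both can be avoided. We show that they can. Our algorithm always plays its current policy and runs bandit learners at the information sets on *unweighted* losses bounded by the depth $H$. Its regret is minimax optimal up to logarithmic factors. In self-play, it finds $\epsilon$-optimal strategies in $\tilde{\mathcal O}(Hs/\epsilon^2+C_G/\epsilon)$ episodes, where $C_G$ depends on the game and $s$ counts only the actions that are played at equilibrium. The leading term therefore no longer depends on the size of the game. The probability of the past actions is used only to select a learner and to discard at most half of the samples on average. Some such signal is needed: if each information set learns only from the episodes that reach it, the best regret exponent is $1-\Theta(1/H)$. The upper bounds rely on a *refund* mechanism, through which each learner pays for its own regret by under-reporting its losses to its parent.

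## 1 Introduction

In an extensive-form game with imperfect information, a player acts on the basis of an information set, which groups the states that it cannot tell apart. Under perfect recall these information sets form a tree. We are interested in zero-sum games that are too large to traverse, so that a player only sees the trajectories it plays.

The usual way to solve such a game is self-play. Each player minimizes its regret, and the average policies approach an equilibrium. For a game of depth $H$ in which the players have $A_{\mathcal X}$ and $B_{\mathcal Y}$ actions in total, $\tilde\Theta(H(A_{\mathcal X}+B_{\mathcal Y})/\epsilon^2)$ episodes are necessary and sufficient in the worst case (Fiegel et al., 2023a).

The algorithms behind such rates divide each loss by the probability of all the actions that led to it (Kozuno et al., 2021; Bai et al., 2022; Fiegel et al., 2023a). These weights can be huge, which is a major obstacle to function approximation (McAleer et al., 2023). The LocalOMD algorithm of Fiegel et al. (2023b) keeps only the weight of the current action, but it samples from a policy that is fixed in advance. This has two costs. The policy that is learned is not the one that is played, and the guarantee scales with the whole tree, including the branches that no good strategy enters. Fiegel et al. (2023b) leave open whether the weights of the previous actions can also be removed *on-policy*, that is, when the data come from the current policy.

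**Contributions.** We answer this question, and show that on-policy learning also removes the size of the game from the leading term of the sample complexity.

- We propose RefundCFR, an on-policy reduction from regret minimization in an IIG to local bandit problems. The local learners receive unweighted losses in $[0,H]$, and their regrets simply add up (Theorem 4.1).
- With a suitable local learner, RefundCFR has regret $\tilde{\mathcal O}(\sqrt{HA_{\mathcal X}T})$ with high probability against any opponent (Theorem 4.2). This is minimax optimal up to logarithmic factors and saves a factor $H$ on the bound for LocalOMD. Neither a sampling policy nor the tree has to be known.
- In self-play, the same algorithm has regret $\tilde{\mathcal O}(\sqrt{HsT}+C_G)$, where $s$ is the number of actions played at equilibrium (Theorem 4.3). The regret is polylogarithmic in $T$ when equilibrium play involves no mixing. To our knowledge, bounds of this kind were known only for matrix games (Ito et al., 2025).
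- We show that the direct on-policy version of LocalOMD cannot work. Any algorithm whose information sets learn only from their own visits has regret $\Omega(T^{1-1/H}/H^5)$, and an exponent $1-\Theta(1/H)$ is attainable in this class (Theorems 5.2 and 5.3).

## 2 Settings and on-policy procedure

### 2.1 Extensive-form games and regret

**Game definition.** We use the model of Fiegel et al. (2023b), a finite zero-sum game with perfect recall. An episode has $H$ steps. At step $h$, the min-player sees an information set $x_h\in\mathcal X$ and picks $a_h\in\mathcal A(x_h)$, while the max-player does the same with its own information sets $\mathcal Y$. The players lose $\ell_h\in[0,1]$ and $1-\ell_h$ respectively, and the hidden state moves at random.

Each $x$ has a unique depth and a unique history of own actions. Each pair $(x,a)$ of depth less than $H$ is followed by at least one information set. We write $A_x=|\mathcal A(x)|$ and $A_{\mathcal X}=\sum_xA_x$, and define $B_{\mathcal Y}$ likewise. For $x$ of depth $h$, the number $L(x)=H-h+1$ bounds the loss that remains from $x$.

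**Policies and realization plans.** For a policy $\mu$, let $\mu_{1:}(x)$ be the product of the probabilities of the player's own actions leading to $x$. The realization plan is $\mu_{1:}(x,a)=\mu_{1:}(x)\mu(a|x)$. The value $V^{\mu,\nu}=\mathbb E^{\mu,\nu}\sum_h\ell_h$ is bilinear in the two realization plans.

**Regret and $\epsilon$-optimal strategies.** The regret of the min-player is
$$\mathfrak R^T_{\min}=\max_{\mu^\dagger}\sum_{t=1}^T\big(V^{\mu^t,\nu^t}-V^{\mu^\dagger,\nu^t}\big),$$
and $\mathfrak R^T_{\max}$ is defined symmetrically. A profile is $\epsilon$-optimal if $\mathrm{gap}(\mu,\nu):=\max_{\nu'}V^{\mu,\nu'}-\min_{\mu'}V^{\mu',\nu}\le\epsilon$. If $\bar\mu$ and $\bar\nu$ have the time-averaged realization plans, bilinearity gives
$$T\,\mathrm{gap}(\bar\mu,\bar\nu)=\mathfrak R^T_{\min}+\mathfrak R^T_{\max}.\tag{1}$$

### 2.2 On-policy feedback

Episode $t$ is played with $(\mu^t,\nu^t)$, and each player observes only its own information sets, actions and losses. We take the side of the min-player. The opponent's policy $\nu^t$ may depend on the past and on $\mu^t$.

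Let $\mathbb E_t$ and $\mathbb P_t$ condition on everything that precedes episode $t$, including both policies. By perfect recall,
$$\mathbb P_t(x_h=x,a_h=a)=\mu^t_{1:}(x,a)\,p^t(x),\qquad V^{\mu,\nu^t}=\langle\ell^t,\mu_{1:}\rangle .$$
Here $p^t(x)\in[0,1]$ is the contribution of chance and of the opponent, and $\ell^t(x,a)=p^t(x)\,\mathbb E_t[\ell_h\mid x_h=x,a_h=a]$.

Throughout, we fix $T\ge2$, $\delta\in(0,1)$ and an upper bound $N\ge A_{\mathcal X}$, and we set
$$\iota=4\log(3NT/\delta),\qquad K=\lceil\log_2(N^2T)\rceil,\qquad\delta'=\delta/(16N^2T).$$
Note that $\iota\ge7$ and $K+1\le\min\{\iota,4NT\}$. The symbol $\tilde{\mathcal O}$ hides powers of $\iota$.

## 3 Certified local learners

### 3.1 Intermittent bandits

A local learner has $A$ actions, with $2\le A\le N$, and is only used from time to time. In episode $t$ it is *called* with probability $w_t$. When called, it draws an action from its current distribution $\pi^t$ and observes a loss in $[0,1]$, whose mean is $\bar z_t(a)$ if the action is $a$. Both $w_t$ and $\bar z_t$ are chosen from the past by an adversary and are not revealed. The state of the learner changes only when it is called. Its instantaneous regret is
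$$r_t(a)=w_t\big(\langle\pi^t,\bar z_t\rangle-\bar z_t(a)\big).$$

**Definition 3.1.** A learner is *certified* if it maintains a non-negative, non-decreasing number $\rho$ with the following property. In every such problem, with probability at least $1-\delta'$,
$$\sum_{u\le t}r_u(a)\le\rho^t\qquad\text{for all }0\le t\le T\text{ and all }a,$$
where $\rho^t$ is the value of $\rho$ after episode $t$.

### 3.2 A log-barrier learner

For sharp rates, we need a certificate that stays small when one action is played almost all the time. The following learner has one. It combines two known devices: a log-barrier with one learning rate per action (Wei and Luo, 2018; Ito, 2021), and a variance bonus (Auer et al., 2002; Abernethy and Rakhlin, 2009).

> **Algorithm 1: local learner**
>
> Start with $U_0=0$, $n_0=0$ and $S_0=9\iota$ for every action. At the $i$-th call:
>
> 1. Use the distribution $\pi_i$ that maximizes $\langle U_{i-1},\pi\rangle+\sum_a\beta_i(a)\log\pi(a)$ subject to $\pi(a)\ge1/(AT)$, where $\beta_i(a)=4+\sqrt{n_{i-1}(a)}$.
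> 2. Given the action $a_i$ and its loss $z_i$, set for every $a$
> $$\hat r_i(a)=(1-z_i)\Big(\frac{\mathbf 1\{a_i=a\}}{\pi_i(a)}-1\Big),\qquad\sigma_i(a)=\frac{1-\pi_i(a)}{\pi_i(a)},\qquad v_i(a)=|\mathbf 1\{a_i=a\}-\pi_i(a)|.$$
> 3. Update, action by action,
> $$S_i=S_{i-1}+\sigma_i,\qquad b_i=3\sigma_i\sqrt{\iota/S_i},\qquad U_i=U_{i-1}+\hat r_i+b_i,\qquad n_i=n_{i-1}+v_i .$$

We call $n_i(a)$ the *effective count* of $a$. It grows slowly when $a$ is almost never played, and also when $a$ is almost always played.

**Theorem 3.2.** *Algorithm 1 is certified, with $\rho=13\,\iota\sum_a\big(1+\sqrt{n_i(a)}\big)$ after $i$ calls.*

The proof is in Appendix C.

## 4 RefundCFR algorithm

### 4.1 Algorithm

Each information set $x$ with $A_x\ge2$ holds one copy of a certified learner for each *level* $k\in\{0,\dots,K\}$. The copy $(x,k)$ has a certificate $\rho_{x,k}$ and a counter $D_{x,k}$, initially $0$. Copies are created when they are first needed.

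> **Algorithm 2: RefundCFR**
>
> In each episode, set $q_1=1$ and $m_{H+1}=0$.
>
> **Play.** For $h=1,\dots,H$:
> 1. Observe $x_h$ and set $k_h=\lceil\log_2(1/q_h)\rceil$. The step is *dormant* if $k_h>K$, *forced* if $k_h\le K$ and $A_{x_h}=1$, and *active* otherwise.
> 2. Draw $a_h$ from the distribution of the copy $(x_h,k_h)$ if the step is active, and uniformly otherwise. Let $q_{h+1}$ be $q_h$ times the probability of $a_h$.
>
> **Update.** For $h=H,\dots,1$, set $g_h=\ell_h+m_{h+1}$, and then:
> 1. If the step is dormant, report $m_h=0$. If it is forced, report $m_h=g_h$.
> 2. If it is active, let $(x,k)=(x_h,k_h)$ and
> $$z=g_h/L(x),\qquad d=\min\{z,\ 2(\rho_{x,k}+\iota)-D_{x,k}\},\qquad m_h=g_h-L(x)\,d .$$
> Then, with probability $2^{-k}/q_h$, call the copy $(x,k)$ with $(a_h,z)$ and add $d$ to $D_{x,k}$.

The playing rule defines a policy $\mu^t$ on the whole tree, with $q_h=\mu^t_{1:}(x_h)$. Since $\rho$ never decreases, we always have $D_{x,k}\le2(\rho_{x,k}+\iota)$, and hence
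$$0\le m_h\le g_h\le\ell_h+\dots+\ell_H .$$
An episode modifies at most $H$ copies. The average policy can be played by drawing one of the $T$ past policies uniformly before the game starts.

**Levels.** No loss is divided by $q_h$. The previous actions only determine the level and a coin, which succeeds with probability above $1/2$. While $x$ is at level $k$, its copy is called with probability exactly $2^{-k}p^t(x)$. The copy thus faces the same situation as under a fixed sampling policy. This use of dyadic copies and subsampling is taken from the STABILISE reduction of Jin et al. (2023).

**Refunds.** Levels alone are not enough, because the regret of the copy $(x,k)$ counts $2^k$ times against a comparator that goes to $x$. We therefore let each copy subtract from its reports a total amount slightly larger than its own regret, and we call $d$ a *refund*. Seen from its parent, the copy then has no regret, so the factor $2^k$ multiplies a non-positive number. The player's regret is at most the total refund that it collects along its own trajectories, and this total carries no weight.

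### 4.2 Theoretical analysis

The proofs are in Appendix D. The first result is the reduction.

**Theorem 4.1.** *For any certified learner and any opponent, with probability at least $1-\delta$,*
$$\mathfrak R^T_{\min}\le8\sum_{(x,k)}L(x)\big(\rho^T_{x,k}+\iota\big)+5H\iota ,$$
*where the sum runs over the copies that were called at least once.*

**Optimal rates.** From now on the local learner is Algorithm 1. Let $n(x,a)$ be the final effective count of $a$, summed over the copies at $x$. Let $\mathcal X^T$ be the set of visited information sets with at least two actions.

**Theorem 4.2.** *Against any opponent, with probability at least $1-\delta$,*
$$\mathfrak R^T_{\min}\le108\,\iota^{3/2}\sum_{x\in\mathcal X^T}L(x)\sum_{a}\Big(\sqrt\iota+\sqrt{n(x,a)}\Big)+5H\iota\tag{2}$$
*and*
$$\mathfrak R^T_{\min}\le433\,\iota^2\sqrt{HA_{\mathcal X}T}.$$

By (1), self-play yields an $\epsilon$-optimal profile after $\tilde{\mathcal O}(H(A_{\mathcal X}+B_{\mathcal Y})/\epsilon^2)$ episodes. Fiegel et al. (2023a) prove the lower bounds $\Omega(\sqrt{HA_{\mathcal X}T})$ on the regret and $\Omega(H(A_{\mathcal X}+B_{\mathcal Y})/\epsilon^2)$ on the sample complexity, for games whose action sets may vary in size. Removing the importance weights therefore costs at most logarithmic factors.

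**Adaptive rates.** The bound (2) only charges the actions that are really tried. In self-play, these are mostly the equilibrium actions.

Call a pair $(x,a)$ of either player *on-path* if it is played with positive probability under some pair of optimal policies. Let $s_x$ be the number of on-path actions at $x$. Summing over the information sets of both players, define
$$s=\sum_xs_x,\qquad W=\sum_{x:\,s_x\ge2}L(x)^2s_x .$$

We also need a gap. Let $f(\mu)$ be the sum of $\mu_{1:}(x,a)$ over the pairs at which the realization plan of every optimal policy vanishes, and define $f(\nu)$ likewise. Let $\Gamma$ be the largest number in $[0,1]$ such that
$$\Gamma\,\big(f(\mu)+f(\nu)\big)\le\mathrm{gap}(\mu,\nu)\qquad\text{for all }\mu,\nu .$$

**Theorem 4.3.** *In every game, $\Gamma>0$ and $W\le2Hs$. If both players run RefundCFR with $N\ge A_{\mathcal X}+B_{\mathcal Y}$, then with probability at least $1-\delta$,*
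$$\max\{\mathfrak R^T_{\min},\mathfrak R^T_{\max}\}\le C\Big(\iota^2\sqrt{WT}+\iota^3\,\frac{H^2(A_{\mathcal X}+B_{\mathcal Y})}{\Gamma}\Big)$$
*for a universal constant $C$. The average profile is thus $\epsilon$-optimal after*
$$\tilde{\mathcal O}\Big(\frac{Hs}{\epsilon^2}+\frac{H^2(A_{\mathcal X}+B_{\mathcal Y})}{\Gamma\epsilon}\Big)\quad\text{episodes.}$$

The algorithm knows neither $s$ nor $\Gamma$, and the equilibrium need not be unique. The number $s$ can be exponentially smaller than the game, since a single off-path action removes a whole subtree. If no information set has two on-path actions, then $W=0$ and the regret is polylogarithmic in $T$. The gap $\Gamma$ can be very small, in which case Theorem 4.2 still applies.

**Remark 4.4.** The same proof covers an opponent with a fixed policy $\nu$. One replaces optimal policies by best responses to $\nu$, sets $f(\nu)=0$, and replaces the gap by $V^{\mu,\nu}-\min_{\mu'}V^{\mu',\nu}$. The regret is then polylogarithmic in $T$ whenever the best response is unique along its own path.

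## 5 Blind algorithms

RefundCFR passes a level and a coin down the tree. We now ask what is possible when nothing is passed down.

**Definition 5.1.** An algorithm is *blind* if, for every $x$, the distribution $\mu^t(\cdot|x)$ is a function of a random seed and of the ordered list of suffixes $(x_h,a_h,\ell_h,\dots,x_H,a_H,\ell_H)$ of the past episodes with $x_h=x$. The function may depend on $x$, on $T$ and on the game, and the seed may be shared by all information sets.

This allows unlimited memory and arbitrary messages from an information set to its ancestors. It covers LocalOMD with $\mu^t$ in place of the sampling policy, under each of the learning rates proposed by Fiegel et al. (2023b). It also covers tabular REINFORCE with constant or count-based step sizes, and count-based selection rules for information set Monte Carlo tree search (Cowling et al., 2012). It does not cover learners that read the global episode number.

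The next two results, proved in Appendix E, concern the pseudo-regret
$$\bar{\mathfrak R}^T=\max_{\mu^\dagger}\mathbb E\sum_t\big(V^{\mu^t,\nu^t}-V^{\mu^\dagger,\nu^t}\big)\le\mathbb E\,\mathfrak R^T_{\min}.$$

**Theorem 5.2.** *For all $H\ge2$ and $T\ge320H^3$, there is a game of depth $H$ with $A_{\mathcal X}\le2H^2$ in which every blind algorithm suffers, against some opponent,*
$$\bar{\mathfrak R}^T\ge10^{-5}\,T^{1-1/H}/H^5 .$$

Taking $H=\lceil\log_2T\rceil$ gives a game with $\mathcal O(\log^2T)$ actions in which every blind algorithm has regret $\Omega(T/\log^5T)$. On the same game, RefundCFR has regret $\tilde{\mathcal O}(\sqrt T)$.

**Theorem 5.3.** *There is a blind algorithm with $\bar{\mathfrak R}^T=\tilde{\mathcal O}\big(HA_{\mathcal X}^{3/2}\,T^{1-1/(2H+1)}\big)$ in every game and against every opponent.*

## 6 Conclusion

Importance weights over action sequences can be removed from on-policy learning at no cost beyond logarithmic factors. A level and a coin replace them, and refunds make the local regrets add up. Because the data follow the current policy, the leading term of the sample complexity involves only the part of the game that is played at equilibrium. We have not optimized the constants and report no experiments. Three questions remain.

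**Global clock.** Theorem 5.2 does not apply to learners that know the episode number. Can a clock replace the level and the coin?

**Exact exponent.** The best exponent for blind algorithms lies between $1-1/H$ and $1-1/(2H+1)$. We do not know its value.

**Function approximation.** The level could be an input feature of a model trained on bounded targets. Our guarantees are tabular, and it is open how refunds should be shared between similar information sets.

## A Related works

**On-policy algorithms.** Kozuno et al. (2021), Bai et al. (2022) and Fiegel et al. (2023a) obtain $\sqrt T$ regret with importance weights over whole sequences. The last paper reaches $\tilde{\mathcal O}(\sqrt{HA_{\mathcal X}T})$ when the tree is known, and $\tilde{\mathcal O}(H\sqrt{A_{\mathcal X}T})$ otherwise. The switching-regret algorithm of Pasteris et al. (2026) uses the same kind of weights. Liu et al. (2025) avoid them, but prove best-iterate convergence to a regularized equilibrium in self-play rather than a regret bound against arbitrary opponents.

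**Fixed sampling.** Outcome-sampling MCCFR (Lanctot et al., 2009) can be run with a fixed sampling policy. ESCHER (McAleer et al., 2023) and LocalOMD (Fiegel et al., 2023b) use such a policy to drop the weights of the previous actions. The regret bound of LocalOMD is $\tilde{\mathcal O}(H^{3/2}\sqrt{A_{\mathcal X}T})$ for the best sampling policy, and it does not concern the policies that generate the player's data.

**Composing learners.** Identity (4) below is a form of the counterfactual regret decomposition (Zinkevich et al., 2007). Corralling (Agarwal et al., 2017) combines learners across one layer, and Jin et al. (2023) make it black-box with the copies and the subsampling that we use. Passing optimistic values to the previous step is the idea of V-learning (Bai et al., 2020) and of dilated bonuses (Luo et al., 2021). Our refunds differ in being optimistic only cumulatively. This keeps every report between zero and the true remaining loss, and it avoids losing a factor at each layer.

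**Instance-dependent rates.** For matrix games, Balsubramani et al. (2016) and Ito et al. (2025) obtain regret bounds whose $\sqrt T$ term depends on the support of the equilibria. The last step of the proof of Theorem 4.3 is the self-bounding argument used there and by Zimmert and Seldin (2021). Zhang and Sandholm (2020) study when a small part of an extensive-form game is enough to certify an equilibrium.

**Trees of bandits.** Hou (2024) studies trees of adversarial bandit learners and proves a regret of order $T^{H/(H+1)}$. That work also obtains the exponent $1-1/H$ as a lower bound for a restricted class of time-homogeneous policies, whereas Theorem 5.2 allows arbitrary memory and upward messages. Chain-shaped hard instances for tree search go back to Coquelin and Munos (2007). The algorithm of Theorem 5.3 is the rule of Cross (1973), with rates that increase with the depth as in Liu et al. (2025).

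## B Concentration

We use Ville's inequality: a non-negative supermartingale that starts at $1$ ever exceeds $e^\iota$ with probability at most $e^{-\iota}$.

**Lemma B.1.** *Let $Y_t\in[0,1]$ be determined by the end of episode $t$, and let $\bar Y_t=\mathbb E_tY_t$. Each of the following holds for all $t\le T$ simultaneously, with probability at least $1-e^{-\iota}$:*
$$\text{(i)}\ \ \sum_{u\le t}Y_u\le2\sum_{u\le t}\bar Y_u+\iota,\qquad\text{(ii)}\ \ \sum_{u\le t}\bar Y_u\le2\sum_{u\le t}Y_u+2\iota .$$

*Proof.* By convexity, $\mathbb E_te^{Y_t}\le1+(e-1)\bar Y_t\le e^{2\bar Y_t}$ and $\mathbb E_te^{-Y_t}\le1-(1-e^{-1})\bar Y_t\le e^{-\bar Y_t/2}$. Apply Ville's inequality to the two resulting supermartingales. ∎

## C Local learner analysis

We prove Theorem 3.2. Let $I$ be the number of calls in episodes $1,\dots,t$. We drop the argument $a$ when it is fixed.

*From the true regret to $U_I$.* Fix $a$ and $\lambda\in(0,1/2]$. Given a call in episode $u$, the estimate $\hat r$ satisfies $\hat r\ge-1$. Its mean is $\bar r=\langle\pi^u,\bar z_u\rangle-\bar z_u(a)\le1$, and its second moment is at most $\sigma$. Using $e^y\le1+y+y^2$ for $y\le1$, and then $1-\lambda\bar r\ge1/2$,
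$$\mathbb E_u\big[e^{-\lambda\hat r}\mid\text{call}\big]\le1-\lambda\bar r+\lambda^2\sigma\le(1-\lambda\bar r)\,e^{2\lambda^2\sigma}.$$
Therefore
$$\mathbb E_u\exp\big(-\mathbf 1\{\text{call}\}(\lambda\hat r+2\lambda^2\sigma)\big)\le1-\lambda w_u\bar r\le e^{-\lambda r_u(a)} .$$
By Ville's inequality, with probability at least $1-e^{-\iota}$, for all $t$,
$$\sum_{u\le t}r_u(a)\le\sum_{i\le I}\hat r_i+2\lambda S_I+\iota/\lambda .$$
Take a union bound over $a$ and over the powers of two $\lambda\in(1/(4AT),1/2]$. The failure probability is at most $4A^2Te^{-\iota}\le\delta'$.

Since $9\iota\le S_I\le9\iota+AT^2$, the number $\lambda^*=\sqrt{\iota/S_I}$ lies in $[1/(2AT),1/3]$. One of our values of $\lambda$ thus lies in $(\lambda^*/2,\lambda^*]$, and for it $2\lambda S_I+\iota/\lambda\le3\sqrt{\iota S_I}$. Moreover $\sigma_i/\sqrt{S_i}\ge\sqrt{S_i}-\sqrt{S_{i-1}}$, so $\sum_{i\le I}b_i\ge3\sqrt{\iota S_I}-9\iota$. We obtain
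$$\sum_{u\le t}r_u(a)\le U_I(a)+9\iota .\tag{3}$$
The rest of the proof is deterministic.

*Cost of the bonus.* We have $\pi_ib_i=3(1-\pi_i)\sqrt{\iota/S_i}\le1$. We also have $\pi_i(1-\pi_i)\le v_i$, and $\sum_{i\le I}\sigma_i/S_i\le\log(S_I/S_0)\le\iota$. By the Cauchy–Schwarz inequality,
$$\sum_{i\le I}\pi_ib_i=3\sqrt\iota\sum_{i\le I}\sqrt{\pi_i(1-\pi_i)}\sqrt{\sigma_i/S_i}\le3\iota\sqrt{n_I}.$$

*Stability term.* Let $\Phi_i$ be the maximum in step 1 of Algorithm 1, so that $\Phi_1\le0$. Put $\xi_i(a)=\pi_i(a)(\hat r_i(a)+b_i(a))$. Then $|\xi_i|\le v_i+\pi_ib_i\le2\le\beta_i/2$, and $\sum_a\xi_i(a)=\langle\pi_i,b_i\rangle$.

For a feasible $\pi$, write $q_a=\pi(a)/\pi_i(a)$. The first-order optimality of $\pi_i$ gives
$$\langle U_{i-1},\pi\rangle+\sum_a\beta_i(a)\log\pi(a)\le\Phi_i-\sum_a\beta_i(a)(q_a-1-\log q_a).$$
Since $\beta_{i+1}\ge\beta_i$ and $\log\pi(a)\le0$, it follows that
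$$\Phi_{i+1}\le\Phi_i+\langle\pi_i,b_i\rangle+\sum_a\sup_{q>0}\big\{\xi_i(a)(q-1)-\beta_i(a)(q-1-\log q)\big\}.$$
Each supremum equals $-\xi_i-\beta_i\log(1-\xi_i/\beta_i)$, which is at most
$$\xi_i^2/\beta_i\le2v_i/\beta_i+\pi_ib_i/2 .$$
As $\beta_i\ge\sqrt{n_i}$, we have $\sum_{i\le I}v_i/\beta_i\le2\sqrt{n_I}$. Summing over $i$,
$$\Phi_{I+1}\le(4+4.5\,\iota)\sum_a\sqrt{n_I(a)} .$$

*Penalty term.* Evaluate the objective that defines $\Phi_{I+1}$ at $\pi=(1-1/T)e_a+\mathbf 1/(AT)$. Every coordinate of $U_I$ is at least $-T$, and $\log(AT)\le\iota$. Hence
$$(1-1/T)\,U_I(a)-1\le\Phi_{I+1}+\iota\sum_{a'}\big(4+\sqrt{n_I(a')}\big).$$
With $T\ge2$ and $\iota\ge4$, this gives $U_I(a)\le13\iota\sum_{a'}\sqrt{n_I(a')}+8\iota A+2$. We conclude from (3), because $9\iota+2\le5\iota A$. ∎

## D RefundCFR analysis

### D.1 General analysis

We prove Theorem 4.1. For $x$ of depth $h$, define
$$M^t(x)=p^t(x)\,\mathbb E_t[m_h\mid x_h=x],\qquad G^t(x,a)=p^t(x)\,\mathbb E_t[g_h\mid x_h=x,a_h=a],$$
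both being zero if $p^t(x)=0$. Since $g_h=\ell_h+m_{h+1}$,
$$G^t(x,a)=\ell^t(x,a)+\sum_{x'\text{ directly follows }(x,a)}M^t(x').$$
Multiply by $\mu^\dagger_{1:}(x,a)$ and sum over $(x,a)$. This gives, for every policy $\mu^\dagger$,
$$V^{\mu^\dagger,\nu^t}=\mathbb E_t[m_1]+\sum_{x,a}\mu^\dagger_{1:}(x,a)\big(G^t(x,a)-M^t(x)\big).\tag{4}$$

Let $k^t(x)=\lceil\log_2(1/\mu^t_{1:}(x))\rceil$, which is known before episode $t$. The actions, returns and reports of an episode do not depend on the coins of that episode. The copy $(x,k)$ therefore faces an intermittent bandit problem with
$$w_t=\mathbf 1\{k^t(x)=k\}\,2^{-k}p^t(x),\qquad\bar z_t(a)=\mathbb E_t[g_h\mid x_h=x,a_h=a]/L(x).$$
Let $\bar d_t$ be the $\mathbb E_t$-expectation of the increase of $D_{x,k}$ during episode $t$. Let $Y_t\in[0,H]$ be the sum of $g_h-m_h$ over the steps of episode $t$ at which a copy is called.

We work on the event where:

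- every certificate is valid;
- Lemma B.1(i) holds for the increments of every $D_{x,k}$;
- Lemma B.1(ii) holds for $Y_t/H$.

There are at most $4N^2T$ copies, so this event fails with probability at most $4N^2T(\delta'+e^{-\iota})+e^{-\iota}\le\delta/3$.

**Lemma D.1.** *On this event, $\sum_tM^t(x)\le\sum_tG^t(x,a)$ for all $(x,a)$.*

*Proof.* In the episodes where $k^t(x)>K$, we have $M^t(x)=0\le G^t(x,a)$. If $A_x=1$, the two terms are equal in all other episodes. So let $A_x\ge2$, fix $k\le K$, and consider the copy $(x,k)$. When $k^t(x)=k$,
$$M^t(x)-G^t(x,a)=2^kL(x)\,e_t,\qquad e_t:=r_t(a)-\bar d_t ,$$
and $e_t=0$ in the other episodes. It suffices to show that $\sum_te_t\le0$.

Suppose that $2(\rho+\iota)-D\ge1$ at the start of episode $t$. Then any refund equals $z$, so $e_t=-w_t\bar z_t(a)\le0$. If this holds in every episode, we are done. Otherwise, let $\tau$ be the last episode in which it fails. Then
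$$D^{\tau-1}>2\rho^{\tau-1}+2\iota-1\ge2\rho^{\tau-1}+\iota+2 .$$
The certificate and Lemma B.1(i) hold at all times, and $e_\tau\le1$. Hence
$$\sum_{t\le T}e_t\le1+\sum_{t<\tau}e_t\le1+\rho^{\tau-1}-\tfrac12\big(D^{\tau-1}-\iota\big)\le0 .\qquad∎$$

By (4) and Lemma D.1, $\sum_tV^{\mu^\dagger,\nu^t}\ge\sum_t\mathbb E_t[m_1]$ for every $\mu^\dagger$. Since $\sum_h\ell_h-m_1=\sum_h(g_h-m_h)$,
$$\mathfrak R^T_{\min}\le\sum_t\mathbb E_t\sum_h(g_h-m_h).$$
The inner sum has non-negative terms and is at most $H$. We bound it for each type of step.

- Forced steps contribute nothing.
- An episode contains a dormant step with probability at most $A_{\mathcal X}2^{-K}\le1/(HT)$. Dormant steps thus contribute at most $1$ in total.
- At an active step, the coin succeeds with probability above $1/2$ given the trajectory. Active steps thus contribute at most $2\sum_t\mathbb E_tY_t\le4\sum_tY_t+4H\iota$.

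Finally, $\sum_tY_t=\sum_{(x,k)}L(x)D^T_{x,k}$. Here $D^T_{x,k}\le2(\rho^T_{x,k}+\iota)$, and $D^T_{x,k}=0$ for a copy that was never called. This proves Theorem 4.1, with failure probability at most $\delta/3$. ∎

### D.2 Optimal rates analysis

**Lemma D.2.** *Let $\Sigma$ be a set of pairs $(x,a)$ of one player, in which every pair of depth less than $H$ is directly followed by a pair of $\Sigma$. If $c_x$ is the number of pairs of $\Sigma$ at $x$, then $\sum_{x:\,c_x\ge2}L(x)c_x\le2|\Sigma|$.*

*Proof.* Let $N_h$ be the number of pairs of $\Sigma$ of depth $h$, with $N_0=0$. At least $N_{h-1}$ information sets of depth $h$ have $c_x\ge1$. So $N_h-N_{h-1}$ is at least the sum of $c_x-1$ over those sets. We conclude with $|\Sigma|=\sum_h(H-h+1)(N_h-N_{h-1})$, and $c_x\le2(c_x-1)$ for $c_x\ge2$. ∎

*Proof of Theorem 4.2.* By Theorem 3.2 and $A_x\ge2$, each copy satisfies $\rho+\iota\le13.5\,\iota\sum_a(1+\sqrt{n(a)})$. Insert this in Theorem 4.1, and apply the Cauchy–Schwarz inequality over the $K+1\le\iota$ levels. This gives (2).

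A call at step $h$ increases the effective counts by $2(1-\mu^t(a_h|x_h))$ in total. Let $h^*$ be the last step of the episode that is not dormant. Then
$$\sum_{h\le h^*}\big(1-\mu^t(a_h|x_h)\big)\le1+\log(1/q_{h^*})\le K+1 .$$
Together with Lemma D.2 applied to all pairs, this yields
$$\sum_{x,a}n(x,a)\le2\iota T,\qquad\sum_{x:\,A_x\ge2}L(x)A_x\le2A_{\mathcal X},\qquad\sum_{x:\,A_x\ge2}L(x)^2A_x\le2HA_{\mathcal X}.\tag{5}$$
By (2) and the Cauchy–Schwarz inequality,
$$\mathfrak R^T_{\min}\le216\,\iota^2\big(A_{\mathcal X}+\sqrt{HA_{\mathcal X}T}\big)+5H\iota .$$
If $A_{\mathcal X}\le HT$, this is at most $433\,\iota^2\sqrt{HA_{\mathcal X}T}$. Otherwise $\mathfrak R^T_{\min}\le HT\le\sqrt{HA_{\mathcal X}T}$. ∎

### D.3 Adaptive rates analysis

We prove Theorem 4.3. The on-path pairs of each player satisfy the assumption of Lemma D.2, so $W\le2Hs$.

*The gap is positive.* In terms of realization plans, $\mathrm{gap}$ is a maximum of finitely many affine functions, and $f$ is linear. The set $\{(\mu,\nu,e):\mathrm{gap}(\mu,\nu)\le e\le H\}$ is therefore a polytope. At a vertex with $e=0$, both policies are optimal, so $f(\mu)+f(\nu)=0$. Hence some $\Gamma>0$ satisfies $\Gamma(f(\mu)+f(\nu))\le e$ at all vertices, and then on the whole polytope.

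*Off-path play is rare.* By averaging optimal realization plans, we get optimal policies $\mu^*$ and $\nu^*$ whose supports contain those of all optimal policies. A trajectory that stays in these two supports has positive probability under $(\mu^*,\nu^*)$, so all its pairs are on-path. A pair $(x,a)$ is played with probability at most $\mu^t_{1:}(x,a)$, and similarly for the max-player. Thus episode $t$ contains an off-path pair with probability at most $f(\mu^t)+f(\nu^t)$.

Put $R=\mathfrak R^T_{\min}+\mathfrak R^T_{\max}\ge0$. By the linearity of $f$ and by (1),
$$\sum_t\big(f(\mu^t)+f(\nu^t)\big)=T\big(f(\bar\mu)+f(\bar\nu)\big)\le R/\Gamma .$$

*Effective counts.* For the min-player, define
$$Z_t=\sum_h\ \sum_{a:\,(x_h,a)\text{ off-path}}|\mathbf 1\{a_h=a\}-\mu^t(a|x_h)|\in[0,2H].$$
Given $x_h$, each term has mean at most $2\mu^t(a|x_h)$. So $\mathbb E_tZ_t$ is at most twice the expected number of off-path pairs that the player plays, which gives $\mathbb E_tZ_t\le2H(f(\mu^t)+f(\nu^t))$. By Lemma B.1(i), with probability at least $1-e^{-\iota}$,
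$$\sum_tZ_t\le4HR/\Gamma+2H\iota .$$

Call a pair *mixed* if it is on-path and $s_x\ge2$. The off-path pairs have total effective count at most $\sum_tZ_t$. At every call, $v(a)\le\sum_{a'\ne a}v(a')$. So if $a$ is the only on-path action at $x$, its effective count is at most the total for the off-path actions at $x$. Therefore
$$\sum_{(x,a)\text{ not mixed}}n(x,a)\le8HR/\Gamma+4H\iota .$$

*Self-bounding.* Split the sum in (2) into mixed and other pairs. Apply the Cauchy–Schwarz inequality to each part and use (5):
$$\mathfrak R^T_{\min}\le216\,\iota^2A_{\mathcal X}+108\,\iota^{3/2}\Big(\sqrt{2\iota WT}+\sqrt{2HA_{\mathcal X}(8HR/\Gamma+4H\iota)}\Big)+5H\iota .$$
The same holds for the max-player, and the total failure probability is at most $2\delta/3+2e^{-\iota}\le\delta$.

Let $R^+$ be the larger of the two regrets, so that $0\le R\le2R^+$. Let $\Lambda=A_{\mathcal X}+B_{\mathcal Y}$. For a universal constant $C_1$,
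$$R^+\le C_1\iota^2\big(\sqrt{WT}+H\Lambda\big)+C_1\iota^{3/2}H\sqrt{\Lambda R^+/\Gamma}.$$
An inequality $R^+\le\alpha+\beta\sqrt{R^+}$ implies $R^+\le2\alpha+\beta^2$. Since $\Gamma\le1$, the regret bound follows. The sample complexity follows from (1). ∎

## E Blind algorithms analysis

### E.1 Lower bound

We prove Theorem 5.2, with notation local to this proof. Set
$$R=\frac{T^{1-1/H}}{10^5H^5},\qquad J=\Big\lfloor\frac T{4H}\Big\rfloor,\qquad n=\Big\lfloor\frac J{40H^2}\Big\rfloor,\qquad\Delta=\frac{40HR}J,\qquad Q=80H^2R .$$
Since $T\ge320H^3$, we have $J\ge T/(8H)$ and $n\ge T/(640H^3)$. It follows that
$$\Delta\le1/4,\qquad\Delta nH\le R,\qquad Q/n\le T^{-1/H}.$$

*The game.* The min-player goes through information sets $x_1,\dots,x_H$, and at each one it *stops* or *continues*. After stopping, it only has forced moves. We say that it *finishes* if it continues at $x_H$. Thus $A_{\mathcal X}=H(H+3)/2$.

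The opponent sees these actions. At the first step it secretly picks a *table*, which determines the loss paid at the last step. All other losses are zero. With $\theta_h=\frac12+\frac h{4H}$, the tables are as follows.

- Table $j$, for $1\le j\le H$. Stopping at $x_h$ costs $\theta_h$ if $h\ge j$, and $\theta_j+\Delta$ if $h<j$. Finishing costs $1$.
- Table $\star$. It is table $1$, except that finishing costs $0$.
- Table $0$. Everything costs $0$.

Suppose that a blind algorithm has pseudo-regret at most $R$ against every opponent. For each $x$, add to the seed $\omega$ a sequence of independent uniform variables, the $i$-th of which draws the action at the $i$-th visit of $x$. Given $\omega$, the action at $x$ is then a function of the list of suffixes at $x$. This list also determines the lists of all descendants of $x$.

*The base opponent.* It draws $U_H,\dots,U_2$ independently and uniformly from $\{1,\dots,n\}$, and runs phases $j=H,\dots,1$ in this order. In phase $j\ge2$, it plays table $j$ until $x_j$ has been visited $U_j$ times in the phase, or until $J$ episodes have passed. In phase $1$, it plays table $1$ until the end. Phase $1$ starts after at most $T/4$ episodes.

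Tables $1,\dots,j$ agree on the episodes that reach $x_j$. So, from the start of phase $j$, the suffixes seen at $x_j$ form an initial segment of a single sequence $\Xi_j$. This is the sequence produced by visiting $x_j$ repeatedly under table $j$, and it is determined by $\omega,U_H,\dots,U_{j+1}$.

For $j\ge2$, consider the first $2n$ terms of $\Xi_j$. Let $C_j$ be the number of them that continue at $x_j$, and $F_j$ the number that finish. Define $C_1$ and $F_1$ in the same way from all the episodes of phase $1$.

*Each information set rarely continues.* For $j\ge2$, consider a test opponent that follows the base opponent until phase $j$ starts. It then plays table $j$ until $x_j$ has been visited $2n$ times or $J$ episodes have passed, and plays table $0$ afterwards. Let $\mathcal E_j$ be the event that the $2n$ visits occur.

Compare the player with the policy that stops at $x_j$. In a phase $j'>j$, the player gains at most $\Delta$ per visit of $x_{j'}$, and nothing in the other episodes. Its total gain in these phases is at most $\Delta nH\le R$. Under table $j$, it loses $\Delta$ in each episode that misses $x_j$, and at least $1/(4H)$ in each episode that continues at $x_j$. Hence
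$$\Delta\,\mathbb E[\text{misses}]+\frac1{4H}\,\mathbb E[\text{continuations}]\le2R .$$
Outside $\mathcal E_j$ there are at least $J-2n\ge J/2$ misses. On $\mathcal E_j$ there are exactly $C_j$ continuations. By Markov's inequality,
$$\mathbb P(\mathcal E_j^c)\le\frac1{10H},\qquad\mathbb P(\mathcal E_j,\ C_j>Q)\le\frac1{10H}.$$
The same comparison for the base opponent gives $\mathbb P(C_1>Q)\le1/(10H)$. Let $\mathcal E_1$ be the sure event, and let $\mathcal G_j=\bigcap_{i\ge j}(\mathcal E_i\cap\{C_i\le Q\})$. Then $\mathbb P(\mathcal G_1^c)\le1/5$.

*The continuation rates multiply.* Fix $j\ge2$. Let $F_j'$ be the number of finishing terms of $\Xi_j$ with index in $(U_j,U_j+Q]$.

On $\mathcal E_j$, phase $j$ of the base opponent ends after exactly $U_j$ visits of $x_j$. The continuations counted by $C_{j-1}$ then produce the terms $U_j+1,\dots,U_j+C_{j-1}$ of $\Xi_j$. So $F_{j-1}\le F_j'$ on $\mathcal G_{j-1}$.

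Both $\Xi_j$ and $\mathcal G_j$ are determined by $\omega,U_H,\dots,U_{j+1}$, which are independent of $U_j$. The window lies within the first $2n$ indices, and it contains any given index with probability at most $Q/n$. Therefore
$$\mathbb E[F_{j-1}\mathbf 1_{\mathcal G_{j-1}}]\le\mathbb E[F_j'\mathbf 1_{\mathcal G_j}]\le\frac Qn\,\mathbb E[F_j\mathbf 1_{\mathcal G_j}].$$
Since $F_H=C_H\le Q$ on $\mathcal G_H$, we get $\mathbb E[F_1\mathbf 1_{\mathcal G_1}]\le n(Q/n)^H\le n/T\le1/20$. Thus $\mathbb P(F_1=0)\ge3/4$.

*Conclusion.* Modify the base opponent so that it plays table $\star$ in phase $1$. On $\{F_1=0\}$ the run is unchanged, and the player pays at least $1/2$ in every episode. The policy that always continues pays at most $T/4$ in total. The pseudo-regret is therefore at least $\frac34\cdot\frac T2-\frac T4=\frac T8>R$, a contradiction. ∎

### E.2 Upper bound

We prove Theorem 5.3. Let $\gamma=\sqrt{2A_{\mathcal X}}\,T^{-1/(2H+1)}$. The bound is trivial if $\gamma>1/2$, so assume that $\gamma\le1/2$. Set $\kappa=2A_{\mathcal X}/\gamma$ and $\eta_h=(\gamma/\kappa)^{H-h+1}$.

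Each information set holds a distribution $\pi$, initially uniform. After a visit of $x$ at depth $h$, with $y=1-(\ell_h+\dots+\ell_H)/H$, it updates
$$\pi\leftarrow\pi+\eta_h\big[y\,(e_{a_h}-\pi)+\gamma\,(\mathbf 1/A_x-\pi)\big].$$
This algorithm is blind. By induction, $\pi(a)\ge\gamma/(2A_x)\ge1/\kappa$.

*One update.* Fix $(x,a)$ of depth $h$. At a visit, put $\hat r=y\,(\mathbf 1\{a_h=a\}/\pi(a)-1)$, and let $\varepsilon$ be the relative change of $\pi(a)$. Both are zero when $x$ is not visited. At a visit,
$$\varepsilon=\eta_h\Big[\hat r+\frac\gamma{A_x\pi(a)}-\gamma\Big]\in\Big[-2\eta_h,\ \eta_h\Big(\frac{\mathbf 1\{a_h=a\}}{\pi(a)}+2\Big)\Big].$$
Given a visit, $\mathbb E\,\varepsilon_+\le3\eta_h$ and $\mathbb E\,\varepsilon^2\le\eta_h^2(\kappa+8)\le3\eta_h\gamma$. Since $\varepsilon\ge-1/2$,
$$\hat r\le\gamma+\frac{\log(1+\varepsilon)+\varepsilon^2}{\eta_h}.$$

*Weighted sum.* Let $P_t=1/\mu^t_{1:}(x)$ and $\phi_t=\log(\kappa\,\mu^t(a|x))\in[0,\log\kappa]$. The probability of visiting $x$ is at most $1/P_t$. Summation by parts gives
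$$\mathbb E\sum_tP_t\hat r_t\le4\gamma T+\frac1{\eta_h}\mathbb E\sum_tP_t(\phi_{t+1}-\phi_t)\le4\gamma T+\frac{\log\kappa}{\eta_h}\Big(\kappa^{h-1}+\mathbb E\sum_t(P_t-P_{t+1})_+\Big).$$

Let $\varepsilon^i$ be the relative change of the probability of the depth-$i$ action that leads to $x$. Then
$$P_t-P_{t+1}\le P_t\log(P_t/P_{t+1})\le P_t\sum_{i<h}\varepsilon^i_+ .$$
The ancestor of $x$ at depth $i$ is visited with probability at most $\kappa^{h-i}/P_t$. Hence
$$\mathbb E_t(P_t-P_{t+1})_+\le3\sum_{i<h}\eta_i\kappa^{h-i}=3\eta_h\sum_{i<h}\gamma^{h-i}\le6\gamma\eta_h .$$
Moreover $\kappa^{h-1}/\eta_h\le(\kappa/\gamma)^H=T^{2H/(2H+1)}\le\gamma T$. Altogether,
$$\mathbb E\sum_tP_t\hat r_t\le\gamma T(4+7\log\kappa).$$

*Conclusion.* Identity (4) only uses $g_h=\ell_h+m_{h+1}$, so we may apply it with $m_h=g_h$. In that case $\mathbb E_t[m_1]=V^{\mu^t,\nu^t}$ and $M^t(x)-G^t(x,a)=H\,\mathbb E_t[P_t\hat r_t]$. Summing over $(x,a)$ with the weights $\mu^\dagger_{1:}(x,a)\le1$ gives
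$$\bar{\mathfrak R}^T\le HA_{\mathcal X}\,\gamma T\,(4+7\log\kappa),$$
which is the claimed bound. ∎
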